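\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\C{{\mathbf C}}
\def\a{{\mathfrak a}}
\def\cF{{\mathcal F}}
\def\cS{{\mathcal S}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Toric periods of Eisenstein series and unbounded Weyl sums in Duke's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ideal classes of a totally real field $F$ of degree $n$ give a packet of compact torus orbits in the space of lattices. For $n=2$, Duke proved that these packets equidistribute by showing that the mean value on the packet of every cusp form and every unitary Eisenstein series tends to zero. We prove that this decay fails in every degree $n\geq 5$. Each minimal parabolic Eisenstein series with regular unitary parameter has mean value $\gg D_F^{(n-5)/12}$ for infinitely many fields $F$ of squarefree discriminant $D_F$. The exponent is exact in the family of fields that we use. For $n=3,4$ we obtain the same exponent for some of the Eisenstein series, so that square-root cancellation fails in every degree above two.
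\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The ideal classes of a real quadratic field give closed geodesics on the modular surface. By a theorem of Duke \cite{duke}, these equidistribute as the discriminant $D$ grows. The proof bounds the Weyl sums, that is, the mean values on the geodesics of the Maass cusp forms and of the unitary Eisenstein series. Each of them decays like a power of $D$, and the Lindel\"of hypothesis predicts the bound $D^{-1/4+\epsilon}$.

A totally real field $F$ of degree $n$ gives, in the same way, a packet of compact torus orbits in $X_n=\PGL_n(\R)/\PGL_n(\Z)$. Equidistribution for $n=3$ is due to Einsiedler--Lindenstrauss--Michel--Venkatesh \cite{ELMV3}. Among the results for larger $n$ are those of Khayutin \cite{khayutin} and of Lemke Oliver--Thorner--Zaman \cite{LTZ}. These works rest on measure rigidity, and they do not estimate the Weyl sums of general automorphic forms. One Weyl sum is well understood in every degree. By a formula of Hecke, the mean value of the Epstein zeta function on its unitary axis is essentially $D^{-1/4}\zeta_F(\frac12+it)$, so that the Lindel\"of hypothesis again predicts square-root cancellation.

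It is natural to ask whether the other Weyl sums have square-root cancellation, or at least whether they tend to zero. We show that the answer to the first question is no for all $n\geq3$, and that the answer to the second is no for all $n\geq 5$.

Here is the precise statement. We regard $X_n$ as the space of lattices $\Lambda\subseteq\R^n$ up to scaling. A \emph{flag} in $\Lambda$ is a chain $0=L_0\subset L_1\subset\cdots\subset L_n=\Lambda$ of primitive sublattices, with $L_i$ of rank $i$. Put $a_i=\covol(L_i)/\covol(L_{i-1})$ and $\rho_i=\frac{n+1}{2}-i$. For $\lambda\in\C^n$ with $\sum\lambda_i=0$, the minimal parabolic Eisenstein series is the meromorphic continuation of
\[E(\Lambda,\lambda)=\sum_{\text{flags}}\ \prod_{i=1}^n a_i^{-\lambda_i-\rho_i}\qquad(\mathrm{Re}(\lambda_i-\lambda_{i+1})>1).\]
Call $\lambda$ \emph{regular unitary} if the $\lambda_i$ are purely imaginary and distinct. Then $E(\cdot,\lambda)$ belongs to the continuous spectrum of $X_n$. It is integrable, and its integral is zero.

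Let $T\subseteq\PGL_n(\R)$ be the diagonal torus. The real embeddings of $F$ turn a fractional ideal $\a$ into a lattice in $\R^n$, and they map $\cO_F^\times$ to $T$. The measure on the packet and the Weyl sum are
\[\nu_F(\varphi)=\sum_{[\a]\in \mathrm{Cl}(F)}\int_{T/\cO_F^\times}\varphi(x\a)\,dx,\qquad W_F(\lambda)=\frac{\nu_F(E(\cdot,\lambda))}{\nu_F(1)}.\]

\begin{theorem}\label{thm:main} Suppose $n\geq5$ and $\lambda$ is regular unitary. There are a constant $c>0$ and infinitely many totally real fields $F$ of degree $n$, with squarefree discriminant $D_F$, for which
\[|W_F(\lambda)|\geq c\,D_F^{(n-5)/12}.\]
In particular, $W_F(\lambda)$ does not tend to zero, and it is unbounded if $n\geq6$.
\end{theorem}

A field of squarefree discriminant has Galois group $S_n$, so subfields play no role here. The theorem does not contradict equidistribution, since $E(\cdot,\lambda)$ is unbounded, and it says nothing about cusp forms.

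The source of the exponent is simple. Suppose $\cO_F=\Z[\theta]$, where the conjugates of $\theta$ are of size $R$ and well separated. The lattice $\cO_F$ then has successive minima of sizes $1,R,\ldots,R^{n-1}$. Near this point the Eisenstein series has size $D_F^{(n+1)/12}$, and the packet has about $D_F^{-1/2}$ of its mass there. That such lattices lie far out in the cusp is well known; it underlies the examples of escape of mass for single orbits in \cite{cassels,ELMV1,shapira}. What has to be proved is that nothing cancels this contribution. The competitors are the rest of the packet, and the $n!$ oscillating terms that make up the Eisenstein series in the cusp.

We control the rest of the packet by a count of ideal lattices with prescribed successive minima, on average over the field. We control the $n!$ terms by a Gaussian integral over Jacobi matrices.

\subsection{A family of fields} Fix an open ball $\Omega$ whose closure lies in the chamber $\{\theta_1<\cdots<\theta_n\}\subseteq\R^n$. For $R\geq2$, let $\cF(R)$ be the set of monic irreducible $f\in\Z[X]$ of degree $n$ with squarefree discriminant, whose roots are real and form a vector $\theta\in R\Omega$. If $F$ is the field defined by such an $f$, then $\cO_F=\Z[\theta]$ and $D_F\asymp R^{n(n-1)}$. The fields of Theorem \ref{thm:main} make up a positive proportion of $\cF(R)$, for a suitable $\Omega$ and a suitable sequence $R\to\infty$. In this family the exponent cannot be increased. Write $\kappa_F$ for the residue of $\zeta_F$ at $1$.

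\begin{theorem}\label{thm:average} Suppose $n\geq5$ and $\lambda$ is regular unitary. For every $\Omega$ and all large $R$,
\[\frac{1}{|\cF(R)|}\sum_{f\in\cF(R)}\kappa_F\,|W_F(\lambda)|\,D_F^{-(n-5)/12}\ll1.\]
Hence, for each $\epsilon>0$, one has $|W_F(\lambda)|\leq D_F^{(n-5)/12+\epsilon}$ for all but $o(|\cF(R)|)$ of the $f\in\cF(R)$.
\end{theorem}

In prime degree we can combine our lower bound with \cite{LTZ}.

\begin{corollary}\label{cor:equid} If $n\geq5$ is prime, the fields in Theorem \ref{thm:main} can be chosen so that their packets equidistribute in $X_n$.
\end{corollary}

\subsection{Cubic and quartic fields} For $n=2$ the exponent $(n-5)/12$ is the Lindel\"of exponent $-1/4$. For $n=3$ and $n=4$ it is $-1/6$ and $-1/12$. In these degrees our count does not isolate the cusp, and we prove less: we obtain the exponent for some parameters $\lambda$, and not for all.

\begin{theorem}\label{thm:small} Suppose $n\geq2$. Let $R_j\to\infty$, and let $F_j$ be defined by any polynomial in $\cF(R_j)$. Then the set of real $t$ with
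\[\limsup_{j\to\infty}\frac{\log|W_{F_j}(it\rho)|}{\log D_{F_j}}\geq\frac{n-5}{12}\]
has positive Lebesgue measure.
\end{theorem}

Implied constants may depend on $n$, $\lambda$ and $\Omega$. Any other dependence is shown by a subscript.

\section{Lattices and packets}
This section fixes coordinates on the cusp, and records what we need about the packets and about the family $\cF(R)$.

\subsection{Flags} For a flag in $\Lambda$ put
\[y_r=\frac{a_{r+1}}{a_r}\quad(1\leq r<n),\qquad \delta=\prod_{i<j}\frac{a_j}{a_i}=\prod_r y_r^{r(n-r)},\qquad N=\frac12\sum_r r(n-r)=\frac{n^3-n}{12}.\]
The exponent in our theorems arises from the identity
\begin{equation}\label{eqn:exponent}
N-\frac{n(n-1)}{2}=n(n-1)\cdot\frac{n-5}{12}.
\end{equation}
A vector of $\Lambda$ outside $L_r$ has length at least $\min_{j>r}a_j$. So if all $y_r>1$, then $L_1$ is spanned by the shortest vector of $\Lambda$. Passing to $\Lambda/L_1$ and repeating, we see that $\Lambda$ has at most one flag with all $y_r>1$.

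The letter $Y=(Y_1,\ldots,Y_{n-1})$ always denotes a tuple of integral powers of $2$, each at least $\frac12$. Put $Y_{ij}=Y_iY_{i+1}\cdots Y_{j-1}$ for $i<j$. Let $\cS(Y)\subseteq X_n$ be the set of lattices having a flag with $Y_r\leq y_r<2Y_r$ for all $r$. By reduction theory the sets $\cS(Y)$ cover $X_n$. We write $\mu$ for the invariant probability measure on $X_n$.

\subsection{Packets} Let $A$ be the identity component of $T$. We give $T$ the product of a fixed Haar measure on $A$ and the probability measure on the group of signs. The class number formula gives $\nu_F(1)\asymp\kappa_FD_F^{1/2}$. The Brauer--Siegel theorem gives $\kappa_F=D_F^{o(1)}$.

The only units that preserve a flag are $\pm1$. So if $\psi$ is a function of a lattice with a flag, invariant under scalings and isometries, then
\begin{equation}\label{eqn:unfold}
\nu_F\Big(\sum_{\text{flags}}\psi\Big)=\sum_{(\a,L)}\int_A\psi(x\a,xL)\,dx
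\end{equation}
whenever either side converges absolutely. Here $(\a,L)$ runs over the fractional ideals with a flag, modulo $F^\times$.

Now let $f\in\cF(R)$. We write $\nu_f=\nu_F$ and $\Theta=\diag(\theta_1,\ldots,\theta_n)$. The matrix $\Theta$ has norm $\ll R$, and it maps every lattice of the packet into itself. The \emph{principal flag} of $\cO_F$ is given by $L_r=\Z+\Z\theta+\cdots+\Z\theta^{r-1}$. For its translate by $x\in A$, the $a_i$ are the Gram--Schmidt lengths of the vectors $x,\Theta x,\ldots,\Theta^{n-1}x$. We denote their ratios by $y_r(x;\theta)$. This makes sense for every $\theta$ in the chamber, and $y_r(x;\theta)=R\,y_r(x;\theta/R)$.

We use the following result only for $n=5$ and for Corollary \ref{cor:equid}.

\begin{theorem}[Lemke Oliver--Thorner--Zaman \cite{LTZ}]\label{thm:LTZ} Suppose $n\geq5$ is prime and $\epsilon>0$. There is an exceptional set of totally real fields of degree $n$, with $O_\epsilon(X^\epsilon)$ members of discriminant at most $X$, outside of which $\nu_F/\nu_F(1)\to\mu$ weakly as $D_F\to\infty$.
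\end{theorem}

Distinct integers of a field are at distance at least $1$ in $\R^n$. So each field is defined by $O(R^n)$ members of $\cF(R)$. Taking $\epsilon=1/n^2$, we see that $O(R^{n+1})$ members of $\cF(R)$ define exceptional fields.

\subsection{The size of the family} For $z\geq1$, let $\cF_z(R)$ consist of the $f\in\cF(R)$ that are irreducible modulo every prime $p\leq z$. Let $d_z>0$ be the product, over $p\leq z$, of the proportion of monic polynomials of degree $n$ modulo $p$ that are irreducible. Thus $\cF_1(R)=\cF(R)$ and $d_1=1$.

\begin{lemma}\label{lem:density} If $z\geq2$ and $\Omega'\subseteq\Omega$ is open, then
\[\liminf_{R\to\infty}R^{-n(n+1)/2}\,\big|\{f\in\cF_z(R):\theta/R\in\Omega'\}\big|\gg d_z\vol(\Omega').\]
In particular, $|\cF(R)|\asymp R^{n(n+1)/2}$ for large $R$.
\end{lemma}
\begin{proof} Let $\sigma_p$ be the proportion of monic polynomials of degree $n$ modulo $p^2$ with $p^2\nmid\disc$. Order the polynomials $X^n+c_1X^{n-1}+\cdots+c_n$ by $\max|c_i|^{1/i}$. Bhargava--Shankar--Wang \cite[Theorem 1.1]{BSW} prove that those of squarefree discriminant have density $\sigma=\prod_p\sigma_p$, and that $\sigma>0$.

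The condition $\theta/R\in\Omega'$ says that $(c_i/R^i)_i$ lies in a bounded open set of volume $\gg\vol(\Omega')$. Fix $z'>z$. Consider the $f$ that satisfy this condition, are irreducible modulo each $p\leq z$, and have $p^2\nmid\disc f$ for $z<p\leq z'$. For large $R$ their number is $\gg d_z\sigma\vol(\Omega')R^{n(n+1)/2}$. All of them have $p^2\nmid\disc f$ for every $p\leq z'$. By the theorem just quoted, the number of them whose discriminant is not squarefree is
\[\ll\Big(\prod_{p\leq z'}\sigma_p-\sigma+o(1)\Big)R^{n(n+1)/2}.\]
Letting $z'\to\infty$ proves the lemma.
\end{proof}

\section{Facts about Eisenstein series}
We collect the standard properties of $E(\Lambda,\lambda)$ that will be used. Write $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$.

\subsection{Behavior in the cusp} Suppose $\lambda$ is regular unitary, and abbreviate $E=E(\cdot,\lambda)$. By Langlands' formula \cite{langlands}, the constant term of $E$ along the Borel subgroup is
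\[E_0(y)=\sum_{w\in S_n}c_w\prod_ry_r^{s_r(w)},\qquad s_r(w)=\frac{r(n-r)}{2}+(w\lambda)_1+\cdots+(w\lambda)_r.\]
Each $c_w$ is a product of numbers $\xi(u)/\xi(1+u)$ with $u$ imaginary and nonzero, so $|c_w|=1$. Note that $\sum_rs_r(w)=N+\langle w\lambda,\rho\rangle$.

\begin{proposition}\label{prop:cusp} Suppose $\Lambda$ has a flag with all $y_r\geq\frac12$.
\begin{enumerate}
\item One has $E(\Lambda)\ll_\epsilon\delta^{1/2+\epsilon}$.
\item There is a constant $C$ so that $E(\Lambda)=E_0(y)+O_B\big(\delta^C(\min_ry_r)^{-B}\big)$ for every $B>0$.
\end{enumerate}
Moreover, $E$ is integrable on $X_n$ and $\mu(E)=0$.
\end{proposition}
\begin{proof} The cuspidal exponents of $E$ are unitary, so (1) follows from \cite[Lemma I.4.1]{MW}. By \cite[Lemma I.2.10]{MW}, the difference between $E$ and its constant term along the $r$-th maximal parabolic is $O_B(\delta^Cy_r^{-B})$. Taking these $n-1$ constant terms one after another gives (2). On a Siegel set the invariant measure is a constant times $\delta^{-1}\prod dy_r/y_r$, so (1) shows that $E$ is integrable. Finally, $E$ and the constant function are eigenfunctions of the spherical convolution operators with different eigenvalues, so $\mu(E)=0$.
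\end{proof}

\subsection{The completed series} The next fact is needed only for Theorem \ref{thm:small}.

\begin{proposition}\label{prop:entire} The function
\[E^*(\Lambda,\lambda)=E(\Lambda,\lambda)\prod_{i<j}\big((\lambda_i-\lambda_j)^2-1\big)\,\xi(1+\lambda_i-\lambda_j)\]
is entire and $S_n$-invariant in $\lambda$. It is bounded when $\Lambda$ and $\mathrm{Re}\,\lambda$ stay in compact sets.
\end{proposition}
\begin{proof} The first assertion is Selberg's theorem; see \cite[Section 17]{maass}. The bound comes out of the same argument, as follows. Summing first over $L_r$ expresses $E^*$ through the completed Eisenstein series of $\GL_2$, which is bounded in vertical strips. This gives the bound when $\mathrm{Re}\,\lambda$ lies in the convex hull of the cone of convergence and its $r$-th simple reflection. The $S_n$-translates of these hulls form a connected open set whose convex hull is the whole space. Bochner's theorem continues a holomorphic function from a connected tube to its convex hull, and the continuation takes no new values.
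\end{proof}

\section{The average of the Weyl sums}
Here we deduce Theorem \ref{thm:average} from the following count, whose proof is postponed to section \ref{sec:count}.

\begin{theorem}\label{thm:count} Suppose $n\geq2$. The packet of a polynomial $f\in\cF(R)$ meets $\cS(Y)$ only if $Y_r\ll R$ for all $r$. If $R\geq\prod_{p\leq z}p$, then
\[\sum_{f\in\cF_z(R)}\nu_f(\cS(Y))\ll d_z\,R^{n(n+1)/2}\prod_{i<j}\max\Big(1,\frac{R}{Y_{ij}}\Big).\]
The implied constants do not depend on $z$.
\end{theorem}

In the rest of this section $n\geq5$, and $Y$ is restricted to the range $Y_r\ll R$. Define
\[H(Y)=1+\max_r\frac{R}{Y_r}\quad\text{if }n\geq6,\qquad H(Y)=1+\min\Big(\max_r\frac{R}{Y_r},\ \max_rY_r\Big)\quad\text{if }n=5.\]

\begin{lemma}\label{lem:convex} One has $\prod_{i<j}Y_{ij}^{1/2}\max(1,R/Y_{ij})\ll R^NH(Y)^{-1/4}$.
\end{lemma}
\begin{proof} After changing each $Y_r$ by a bounded factor, we may write $Y_r=R^{t_r}$ with $0\leq t_r\leq1$. Put $t_{ij}=t_i+\cdots+t_{j-1}$. The product is then $R^{\phi(t)}$, where
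\[\phi(t)=\sum_{i<j}\Big(\frac{t_{ij}}{2}+\max(0,1-t_{ij})\Big).\]
This is a convex function on the cube $[0,1]^{n-1}$, and $\phi(1,\ldots,1)=N$.

Let $t$ be a vertex of the cube. Cut $\{1,\ldots,n\}$ into blocks by cutting after each $r$ with $t_r=1$. Then
\[N-\phi(t)=\frac12\sum_{r:\,t_r=0}r(n-r)-\big|\{i<j\text{ in the same block}\}\big|\in\tfrac12\Z.\]
A block of size $m$, with $k$ indices before it and $k'=n-m-k$ indices after it, contributes
\[\frac12\sum_{u=1}^{m-1}(k+u)(k'+m-u)-\binom m2=\frac{kk'(m-1)}{2}+\frac{m(m-1)(3n-2m-5)}{12}.\]
This is zero if $m=1$ or if $m=n=5$, and it is positive otherwise. So $\phi\leq N-\frac12$ at every vertex except $(1,\ldots,1)$ and, when $n=5$, the origin. At the excepted vertices $\phi=N$.

A general point $t$ is the mean of a random vertex whose coordinates are independent. By convexity, $N-\phi(t)$ is at least half the probability that this vertex is not an excepted one. Let $\alpha=\max t_r$ and $\beta=1-\min t_r$. For $n\geq6$ the probability is at least $\beta$. For $n=5$ it is at least $\alpha\beta$, and $\alpha\beta\geq\frac12\min(\alpha,\beta)$ because $\alpha+\beta\geq1$. This gives the lemma.
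\end{proof}

For $K\geq1$, let $\mathcal B_K$ be the union of the $\cS(Y)$ with $H(Y)>K/2$. Note that $\mathcal B_1$ contains the packet of every $f\in\cF(R)$.

\begin{proposition}\label{prop:tail} Suppose $n\geq5$, $\lambda$ is regular unitary, and $R\geq\prod_{p\leq z}p$. Then
\[\sum_{f\in\cF_z(R)}\int_{\mathcal B_K}|E|\,d\nu_f\ll d_z\,R^{n(n+1)/2+N}K^{-1/10},\qquad\sum_{f\in\cF_z(R)}\nu_f(1)\ll d_z\,R^{n^2}.\]
\end{proposition}
\begin{proof} We claim that $E\ll H(Y)^{1/8}\prod_{i<j}Y_{ij}^{1/2}$ on $\cS(Y)$. If all $Y_r\geq R^{1/2}$, this follows from Proposition \ref{prop:cusp}(2). Otherwise $H(Y)\gg(\max_rY_r)^{1/2}$, and it follows from Proposition \ref{prop:cusp}(1).

By the claim, Theorem \ref{thm:count} and Lemma \ref{lem:convex}, the set $\cS(Y)$ contributes $\ll d_zR^{n(n+1)/2+N}H(Y)^{-1/8}$ to the first sum. There are $O((j+1)^{n-1})$ tuples $Y$ with $2^j\leq H(Y)<2^{j+1}$. Summing over $j$ gives the first bound. For the second, Theorem \ref{thm:count} shows that $\cS(Y)$ contributes $\ll d_zR^{n^2}\prod_rY_r^{-1}$.
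\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:average}] We have $\kappa_F|W_F(\lambda)|\asymp R^{-n(n-1)/2}|\nu_f(E)|$. The mean value bound therefore follows from Proposition \ref{prop:tail} with $z=K=1$, together with Lemma \ref{lem:density} and \eqref{eqn:exponent}. The last assertion follows because $\kappa_F=D_F^{o(1)}$.
\end{proof}

\section{The count of ideal lattices}\label{sec:count}
We now prove Theorem \ref{thm:count}. The plan is to trade ideal classes for integer matrices, and to count the matrices of all characteristic polynomials at once. The factor $d_z$ comes from the following observation.

\begin{lemma}\label{lem:column} Two $n\times n$ matrices over a field that have the same first $n-1$ columns and the same irreducible characteristic polynomial are equal.
\end{lemma}
\begin{proof} Write them as $M$ and $M+v\,{}^te_n$, where $e_n$ is the last standard basis vector. The quotient of their characteristic polynomials is $1-{}^te_n(X-M)^{-1}v$. Hence ${}^te_nM^kv=0$ for all $k\geq0$. The vectors $M^kv$ thus span a proper invariant subspace, and irreducibility forces $v=0$.
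\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}] Let $\Lambda$ be any lattice having a flag with $y_r\asymp Y_r$. Choosing a size-reduced basis adapted to the flag, we can write $\Lambda=g\Z^n$ with $g=kau$. Here $k$ is orthogonal, $a=\diag(a_1,\ldots,a_n)$, and $u$ is upper unipotent with bounded entries. Since all $y_r\gg1$, the matrix $aua^{-1}$ and its inverse are bounded. So for $M\in M_n(\Z)$,
\begin{equation}\label{eqn:entries}
\|gMg^{-1}\|\ll R\quad\text{implies}\quad M_{ij}\ll Ra_j/a_i\ \text{ for all }i,j.
\end{equation}

If $\Lambda$ lies in the packet of $f$, this applies to $M=g^{-1}\Theta g$. Were $Y_r$ larger than a suitable multiple of $R$, we would get $M_{ij}=0$ for all $j\leq r<i$, and $f$ would be reducible. This proves the first assertion.

For the second, put $G=\PGL_n(\R)$ and fix a compact neighborhood $U$ of the identity in $G$. Choose $C$ so that $\|h\Theta h^{-1}\|\leq CR$ for all $h\in U$ and $f\in\cF(R)$. Let $\Phi$ be the characteristic function of the real matrices of norm at most $CR$. Define a function on $X_n$ by
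\[\mathcal N(g)=\sum_M\Phi(gMg^{-1}),\]
the sum being over the $M\in M_n(\Z)$ whose characteristic polynomial is irreducible modulo each $p\leq z$.

For $f\in\cF_z(R)$, the ring $\Z[\theta]$ is maximal. So the $\GL_n(\Z)$-classes of integer matrices with characteristic polynomial $f$ correspond to the ideal classes of $F$ \cite{LM}, and their centralizers are isomorphic to $\cO_F^\times$. Unfolding gives, for every measurable $\varphi\geq0$ on $X_n$,
\[\int_{X_n}\varphi\,\mathcal N\,d\mu\geq\sum_{f\in\cF_z(R)}\int_{G/T}\Phi(h\Theta h^{-1})\,\nu_f(\varphi(h\,\cdot))\,dh.\]
Take $\varphi$ to be the characteristic function of $U\cS(Y)$, and keep only the $h$ in the image of $U$. We obtain
\begin{equation}\label{eqn:thicken}
\sum_{f\in\cF_z(R)}\nu_f(\cS(Y))\ll\int_{U\cS(Y)}\mathcal N\,d\mu.
\end{equation}

Every lattice in $U\cS(Y)$ has a flag with $y_r\asymp Y_r$. Hence $\mu(U\cS(Y))\ll\prod_{i<j}Y_{ij}^{-1}$, and \eqref{eqn:entries} applies on this set. To bound $\mathcal N$ there, fix the first $n-1$ columns of $M$, and put $Q=\prod_{p\leq z}p$. By Lemma \ref{lem:column}, the last column lies in one of at most $d_zQ^n$ classes modulo $Q$. The sides of the box allowed to that column by \eqref{eqn:entries} have length $\gg R\geq Q$. Therefore
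\[\mathcal N\ll d_z\prod_{i,j}\max(1,Ra_j/a_i)\ll d_z\,R^n\prod_{i<j}RY_{ij}\max(1,R/Y_{ij})\]
on $U\cS(Y)$. Inserting the two bounds in \eqref{eqn:thicken} finishes the proof.
\end{proof}

\section{The archimedean integral}
This section concerns the integral of the constant term along the principal flag. Fix a continuous function $\eta:(0,\infty)\to[0,1]$ that equals $0$ on $(0,1]$ and $1$ on $[2,\infty)$. For $\theta$ in the chamber put
\[\Psi(\theta)=\int_AE_0(y(x;\theta))\,dx,\qquad\Psi_K(\theta)=\int_AE_0(y(x;\theta))\prod_r\eta(Ky_r(x;\theta))\,dx.\]

\begin{proposition}\label{prop:arch} Suppose $\lambda$ is regular unitary. The functions $\Psi_K$ are continuous. The integral $\Psi$ converges almost everywhere, and $\Psi_K\to\Psi$ in $L^1_{\mathrm{loc}}$ as $K\to\infty$. The function $\Psi$ is nonzero on a set of positive measure.
\end{proposition}
\begin{proof} Orthonormalize the vectors $x,\Theta x,\ldots,\Theta^{n-1}x$. In the resulting basis $\Theta$ is a Jacobi matrix: it is symmetric and tridiagonal, with off-diagonal entries $y_r(x;\theta)>0$. Call its diagonal entries $b_1,\ldots,b_n$. The map $(\theta,x)\mapsto(b,y)$ is a diffeomorphism from the product of the chamber and $A$ onto $\R^n\times\R_{>0}^{n-1}$. If $x$ is scaled to lie on the unit sphere, its Jacobian is $\prod y_r/\prod x_i$; see Dumitriu--Edelman \cite[Section 2]{DE}. In terms of Haar measure on $A$, this reads
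\begin{equation}\label{eqn:jacobian}
d\theta\,dx=c\prod_idb_i\prod_r\frac{dy_r}{y_r}
\end{equation}
for a constant $c>0$.

The Jacobi matrices with bounded spectrum and all $y_r\geq1/K$ form a compact set. So the integrand of $\Psi_K$ is supported in a compact subset of $A$, locally uniformly in $\theta$, and $\Psi_K$ is continuous.

Next observe that $|\theta|^2=\sum b_i^2+2\sum y_r^2$ and that $\mathrm{Re}\,s_r(w)>0$. By \eqref{eqn:jacobian}, the function $E_0(y(x;\theta))e^{-\beta|\theta|^2}$ is integrable in $(\theta,x)$ for every $\beta>0$. This gives the convergence of $\Psi$, and dominated convergence gives $\Psi_K\to\Psi$. It also gives
\[\int\Psi(\theta)e^{-\beta|\theta|^2}d\theta=c\,\Big(\frac\pi\beta\Big)^{n/2}\sum_{w\in S_n}c_w\,(2\beta)^{-(N+\langle w\lambda,\rho\rangle)/2}\prod_r\tfrac12\Gamma\big(\tfrac12s_r(w)\big).\]
No term of the sum is zero. Since the $\lambda_i$ are distinct, the rearrangement inequality shows that $\mathrm{Im}\langle w\lambda,\rho\rangle$ is maximal for exactly one $w$. Distinct powers of $\beta$ are linearly independent, so the right side does not vanish identically in $\beta$. Thus $\Psi$ is not zero almost everywhere.
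\end{proof}

\section{Large Weyl sums}
We are ready to prove the lower bounds.

\subsection{Degree at least five} Theorem \ref{thm:main} is contained in the following statement.

\begin{theorem}\label{thm:proportion} Suppose $n\geq5$ and $\lambda$ is regular unitary. There are a ball $\Omega$, a constant $c>0$ and a sequence $R\to\infty$, along which at least $c|\cF(R)|$ of the $f\in\cF(R)$ satisfy $|W_F(\lambda)|\geq cD_F^{(n-5)/12}$.
\end{theorem}

The argument has three steps.
\begin{enumerate}
\item If $f$ is irreducible modulo all small primes, only the principal flag reaches the highest part of the cusp.
\item The contribution of that part is given by $\Psi_K$, and so is often large.
\item By Proposition \ref{prop:tail}, the rest is usually smaller. It is essential here that the density $d_z$ occurs both in that proposition and in Lemma \ref{lem:density}.
\end{enumerate}

For $R>K$ define a function on $X_n$ by
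\[\chi_K(\Lambda)=\sum_{\text{flags}}\ \prod_r\eta(Ky_r/R).\]
At most one flag contributes, so $0\leq\chi_K\leq1$. Moreover, $\chi_K=1$ on $\cS(Y)$ if all $Y_r\geq2R/K$.

\begin{lemma}\label{lem:principal} There is a constant $C_0\geq2$ with the following property. Suppose $z=C_0K$, that $R$ is large in terms of $K$, and that $f\in\cF_z(R)$. Let $L$ be a flag in a fractional ideal $\a$, and suppose that $xL$ has all $y_r\geq R/K$ for some $x\in A$. Then $(\a,L)$ is an $F^\times$-multiple of $\cO_F$ with its principal flag.
\end{lemma}
\begin{proof} Let $v_1,\ldots,v_n$ be a basis of $\a$ adapted to $L$, and measure all lengths after multiplying by $x$. We show by induction on $r<n$ that $\theta v_r\in\pm v_{r+1}+L_r$.

The inductive hypothesis gives $\theta L_{r-1}\subseteq L_r$. Since $\|\Theta\|\ll R$, the image of $\theta v_r$ in $\a/L_r$ has length $\ll Ra_r$. A vector of $\a/L_r$ outside $L_{r+1}/L_r$ has length at least $a_{r+2}\geq(R/K)^2a_r$. So for large $R$ we have $\theta v_r\in mv_{r+1}+L_r$ for an integer $m$ with $|m|a_{r+1}\ll Ra_r$. Thus $|m|\leq C_0K$ for a suitable $C_0$. If $m\neq\pm1$, then some prime $p\leq z$ divides $m$. In that case $L_r/pL_r$ is a proper nonzero $\theta$-stable subspace of $\a/p\a$, although $f$ is irreducible modulo $p$. Hence $m=\pm1$.

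It follows that $L_r=v_1(\Z+\cdots+\Z\theta^{r-1})$ for every $r\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proportion}] By Proposition \ref{prop:arch}, we can choose $\Omega$ and constants $c_0,c_1>0$ so that, for all large $K$, the open set
\[\Omega_K=\{\theta\in\Omega:|\Psi_K(\theta)|>4c_0\}\]
has volume at least $c_1$. The numbers $\langle w\lambda,\rho\rangle$ are imaginary. By Dirichlet's approximation theorem, there is a sequence $R\to\infty$ along which $R^{\langle w\lambda,\rho\rangle}\to1$ for every $w$. We let $R$ run through this sequence.

Let $B$ and $K$ be large constants, to be chosen below. Put $z=C_0K$, and let $\mathcal G$ be the set of $f\in\cF_z(R)$ with $\theta/R\in\Omega_K$. By Lemma \ref{lem:density}, there is a $c_2>0$, independent of $K$, with
\[|\mathcal G|\geq c_2\,d_z\,R^{n(n+1)/2}\]
for large $R$. For $f\in\mathcal G$, equation \eqref{eqn:unfold} and Lemma \ref{lem:principal} give
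\[\nu_f(E\chi_K)=\int_AE(x\cO_F)\prod_r\eta\big(Ky_r(x;\theta/R)\big)\,dx.\]
The integrand is supported in a compact set that is independent of $R$ and $f$. On its support $R/K\leq y_r(x;\theta)\ll R$, so Proposition \ref{prop:cusp}(2) allows us to replace $E$ by $E_0$ with an error $O_K(1)$. The $w$-th term of $E_0$ is homogeneous of degree $N+\langle w\lambda,\rho\rangle$. Consequently, uniformly for $f\in\mathcal G$,
\begin{equation}\label{eqn:mainterm}
\nu_f(E\chi_K)=R^N\big(\Psi_K(\theta/R)+o(1)\big).
\end{equation}

If $n\geq6$, set $\omega_K=0$. If $n=5$, let $\omega_K:X_n\to[0,1]$ be continuous, compactly supported, and equal to $1$ on every $\cS(Y)$ with $\max Y_r\leq K$. For large $R$ the supports of $\omega_K$ and $\chi_K$ are disjoint. In both cases the function $1-\chi_K-\omega_K$ takes values in $[0,1]$, and on the packet it vanishes outside $\mathcal B_K$.

We now remove from $\mathcal G$ the $f$ that violate one of the inequalities
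\[\nu_f(1)\leq BR^{n(n-1)/2},\qquad\int_{\mathcal B_K}|E|\,d\nu_f\leq c_0R^N,\qquad|\nu_f(E\omega_K)|\leq c_0R^N.\]
By Proposition \ref{prop:tail}, the first two remove $O\big((B^{-1}+K^{-1/10})d_zR^{n(n+1)/2}\big)$ polynomials. Fix $B$, and then $K$, so large that this is at most $|\mathcal G|/2$.

The third inequality matters only for $n=5$, where $N=n(n-1)/2$. Since $\mu(E)=0$, we may also take $K$ so large that $|\mu(E\omega_K)|<c_0/(2B)$. By Theorem \ref{thm:LTZ}, for large $R$ the first inequality then implies the third, with $O(R^{n+1})$ exceptions.

For large $R$, at least $|\mathcal G|/3$ polynomials remain. As $K$ is now fixed, they form a positive proportion of $\cF(R)$. By \eqref{eqn:mainterm}, each of them has $|\nu_f(E)|\geq(2c_0-o(1))R^N$. So $|W_F(\lambda)|\geq c_0B^{-1}R^{N-n(n-1)/2}$, and \eqref{eqn:exponent} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equid}] Theorem \ref{thm:proportion} provides $\gg R^{n(n+1)/2}$ polynomials. Only $O(R^{n+1})$ of them define fields that are exceptional for Theorem \ref{thm:LTZ}.
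\end{proof}

\subsection{All degrees} For Theorem \ref{thm:small} we use a classical device from the theory of Dirichlet series. Positivity gives a lower bound in the region of absolute convergence, and subharmonicity carries it to the unitary axis.

\begin{proof}[Proof of Theorem \ref{thm:small}] Let $f\in\cF(R)$. In this proof $C$ denotes various constants that are independent of $f$ and $R$.

In a lattice of covolume one, a flag has $\delta^{1/2}=\prod_r\covol(L_r)^{-1}$. A flag with all $y_r\geq\frac12$ minimizes each $\covol(L_r)$, up to a bounded factor. So the first part of Theorem \ref{thm:count} shows that there is a number $Z\asymp R^N$ with $\delta^{1/2}\leq Z$ for every flag of every lattice in the packet. Fix a large integer $B$, and put
\[g(s)=q(s)\,Z^{-1-s}\,\nu_f(E(\cdot,s\rho)),\qquad q(s)=(s+3)^{-B}\prod_{i<j}\big((j-i)^2s^2-1\big)\,\zeta(1+(j-i)s).\]
By Proposition \ref{prop:entire}, the function $g$ is holomorphic for $\mathrm{Re}\,s>-3$, and it grows at most exponentially in the strip $|\mathrm{Re}\,s|\leq2$.

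For $\mathrm{Re}\,s\geq2$ we have $Z^{-1-s}E(\Lambda,s\rho)=\sum_{\text{flags}}(\delta^{1/2}/Z)^{1+s}$. On the packet this is bounded in absolute value by its value at $s=2$. Since $E(\cdot,2\rho)$ has moderate growth, it follows that $g(s)\ll|q(s)|R^C$ in this half plane. The invariance of $E^*$ under $\lambda\mapsto(\lambda_n,\ldots,\lambda_1)$ relates $g(s)$ to $g(-s)$. With Stirling's formula it gives $g(s)\ll R^C$ on the line $\mathrm{Re}\,s=-2$, provided that $B$ is large enough. By the Phragm\'en--Lindel\"of principle, $g(s)\ll R^C$ throughout $\mathrm{Re}\,s\geq0$.

At $s=2$ all terms of \eqref{eqn:unfold} are positive. Keep only the principal flag, and restrict $x$ to a fixed compact neighborhood of the identity, where $y_r(x;\theta)\gg R$. This gives $|g(2)|\gg1$.

Let $g_j$ be the function attached to $F_j$, and put $u_j(t)=\log|g_j(it)|/\log R_j$. These functions are uniformly bounded above. Let $d\omega=2\,dt/(\pi(4+t^2))$ be the harmonic measure of the right half plane at $s=2$. Since $g_j$ is bounded and holomorphic there,
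\[\int u_j\,d\omega\geq\frac{\log|g_j(2)|}{\log R_j}\geq-o(1).\]
By Fatou's lemma, $\int\limsup_ju_j\,d\omega\geq0$. So $\limsup_ju_j(t)\geq0$ on a set of positive measure. For $t\neq0$ in this set, $q(it)$ is finite and nonzero, and hence $|\nu_{F_j}(E(\cdot,it\rho))|\geq R_j^{N-o(1)}$ along a subsequence. Dividing by $\nu_{F_j}(1)=R_j^{n(n-1)/2+o(1)}$ and applying \eqref{eqn:exponent} proves the theorem.
\end{proof}

\end{document}
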